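# A short proof of tolerant uniformity testing with pair conditional samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan proved that the distance from an unknown distribution to the uniform distribution can be estimated to within $\varepsilon$ using $\tilde O(\varepsilon^{-2})$ samples and pair conditional queries. We give a short, self-contained proof that uses only second moments and reduces the bound to $O(\varepsilon^{-2}\log^2(1/\varepsilon))$. With general conditional queries, the same argument estimates the distance to any known distribution using $O(\varepsilon^{-2}\log^3(1/\varepsilon))$ queries. This improves the previous bound of $\tilde O(\varepsilon^{-4})$ and answers a question of Narayanan.

## 1. Introduction

Let $p$ be an unknown distribution on $[N]=\{1,\dots,N\}$. In the conditional sampling model [CRS, CFGM], a query $\mathrm{Cond}(S)$ with $p(S)>0$ returns $y\in S$ with probability $p(y)/p(S)$, using fresh randomness. In the *pair conditional* model, the only queries allowed are ordinary samples ($S=[N]$) and sets with $|S|\le2$. A query on a singleton needs no oracle call.

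Given a known distribution $q$ and $0<\varepsilon\le1/2$, we want to estimate
$$d_{\rm TV}(p,q)=\tfrac12\sum_y|p(y)-q(y)|$$
to within $\pm\varepsilon$. This is called *tolerant identity testing*, or *tolerant uniformity testing* when $q$ is uniform.

### Previous results

Canonne, Ron and Servedio [CRS] solved tolerant uniformity testing with $\tilde O(\varepsilon^{-20})$ queries in the pair conditional model. They also showed that $\Omega(\varepsilon^{-2})$ queries are necessary, even with general conditional queries.

The main theorem of Narayanan [Nar, Theorem 1.2] improves the upper bound to $\tilde O(\varepsilon^{-2})$. His proof gives $O(\varepsilon^{-2}\log^5(1/\varepsilon))$ and is, to my knowledge, the only one in the literature. It searches for a reference element of mass about $1/N$ and estimates that mass in two stages. It then classifies other elements as light, medium or heavy, and locates the sign and scale of each sampled medium element's deviation from $1/N$. A separate argument handles the case in which no suitable reference element is found.

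For general $q$, a further recursive argument gives $\tilde O(\varepsilon^{-4})$ conditional queries [Nar, Theorem 1.3]. Narayanan asked whether $\tilde O(\varepsilon^{-2})$ suffice. I know of no later improvement; see also the review of related work in [AFL].

### What is new

**Theorem 1.** *Let $q$ be uniform on $[N]$. There is an algorithm in the pair conditional model that, for every $p$, estimates $d_{\rm TV}(p,q)$ to within $\pm\varepsilon$ with probability at least $2/3$, using $O(\varepsilon^{-2}\log^2(1/\varepsilon))$ queries.*

This is Narayanan's theorem with a smaller logarithmic factor. The main contribution is the proof. It needs no reference element, no classification of elements, no case analysis on $p$, and no Chernoff or union bounds. Changing one subroutine also answers his question.

**Theorem 2.** *Let $q$ be any known distribution on $[N]$. There is an algorithm that, for every $p$, estimates $d_{\rm TV}(p,q)$ to within $\pm\varepsilon$ with probability at least $2/3$, using $O(\varepsilon^{-2}\log^3(1/\varepsilon))$ conditional queries.*

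Both query bounds hold on every run, and neither algorithm conditions on a set of mass zero. Both can be run in two batches: first all ordinary samples, then all other queries. We do not revisit the non-tolerant results of [Nar].

### The idea and its sources

Think of a pair query as a match between two elements. The probability that $z$ beats an opponent drawn from $p$ is exactly $Np(z)$ times the probability that $z$ loses to a uniform opponent. This gives a coin with odds $p(z):1/N$, although some tosses come up blank.

The probability of a non-blank toss is at least $\omega/2$, where $\omega=1-d_{\rm TV}(p,q)$. This may be tiny. However, the variance we need to control carries a factor $\omega$ as well, and the two factors cancel.

Several ingredients are known:

- The identity behind the coin is an instance of Bennett's acceptance ratio identity [Ben], also known as bridge sampling [MW].
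- Writing the distance as the expectation of a truncated ratio is standard [CR, Nar].
- The telescoping estimator is multilevel Monte Carlo [Hei, Gil08], in its form for nested expectations [Gil23, §1.1]. Narayanan also trades the number of sampled elements against the accuracy spent on each.

Everything we use is proved below.

## 2. The algorithm

Put $w(y)=\min\{p(y),q(y)\}$ and $\omega=\sum_yw(y)$. Since $\min\{a,b\}=(a+b-|a-b|)/2$, we have $\omega=1-d_{\rm TV}(p,q)$. For $z$ with $p(z)>0$, define
$$f(z)=\frac{w(z)}{p(z)}=\frac{q(z)}{\max\{p(z),q(z)\}}\in[0,1].$$
Then
$$\mathbb E_{Z\sim p}\,f(Z)=\omega. \tag{1}$$

For uniform $q$, we use the following coin. It costs at most two queries.

> **Toss$(z)$.** Do one of the following, each with probability $1/2$.
>
> (a) Draw $y\sim p$. Report *heads* if $\mathrm{Cond}(\{y,z\})$ returns $z$.
>
> (b) Draw $y$ uniformly from $[N]$. Report *tails* if $\mathrm{Cond}(\{y,z\})$ returns $y$.
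>
> If nothing was reported, the toss is *blank*.

Consider a sequence of independent tosses for the same $z$. Let $H$ and $T$ count the heads and tails among the first $2^j-1$ tosses, and set
$$G_j=\frac{T}{\max\{H,T,1\}}.$$
This is the empirical version of $f(z)$. Note that $G_0=0$.

> **Estimate$(L)$.** For each $j=1,\dots,L$, repeat the following experiment $L2^{L-j}$ times, with all experiments independent:
>
> draw $Z\sim p$, run Toss$(Z)$ a total of $2^j-1$ times, and record $G_j-G_{j-1}$.
>
> Let $A_j$ be the average of the values recorded for $j$. Put $\hat\omega=A_1+\dots+A_L$ and output $1-\hat\omega$.

Every queried pair contains the sampled element $Z$, so it has positive mass.

## 3. Proof of Theorem 1

**Lemma 1 (the coin).** *Let $q$ be uniform and $p(z)>0$. In* Toss$(z)$*, the probabilities of heads and tails are in the ratio $p(z):q(z)$, and their sum $s(z)$ is at least $\omega/2>0$.*

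*Proof.* Let $h=\sum_yp(y)/p(\{y,z\})$. Summing over $y$, including $y=z$, gives
$$\Pr[\text{heads}]=\frac12\sum_yp(y)\frac{p(z)}{p(\{y,z\})}=\frac{p(z)h}{2},\qquad
\Pr[\text{tails}]=\frac12\sum_y\frac1N\,\frac{p(y)}{p(\{y,z\})}=\frac{q(z)h}{2}.$$
For $a,b\ge0$ and $c>0$, we have $(a+c)\min\{a,b\}\le ab+ac$, that is,
$$\frac{a(b+c)}{a+c}\ge\min\{a,b\}. \tag{2}$$
Since $p(\{y,z\})\le p(y)+p(z)$, it follows that
$$2s(z)\ge\sum_y\frac{p(y)\,\bigl(1/N+p(z)\bigr)}{p(y)+p(z)}\ge\sum_y\min\{p(y),1/N\}=\omega\ge w(z)>0.\qquad\blacksquare$$

The next two lemmas hold for any $q$ and any implementation of Toss with at most two queries.

**Lemma 2 (one element).** *Fix $z$ with $p(z)>0$. Suppose that the probabilities of heads and tails are in the ratio $p(z):q(z)$ and have sum $s>0$. Then for all $j\ge0$,*
$$\mathbb E\,(G_j-f(z))^2\le32f(z)\min\Bigl\{1,\frac1{2^js}\Bigr\}.$$

*Proof.* Let $k=2^j-1$ and $n=H+T$, so that $n\sim\mathrm{Bin}(k,s)$. Given $n$, we have $T\sim\mathrm{Bin}(n,\theta)$, where
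$$\theta=\frac{q(z)}{p(z)+q(z)}\le f(z).$$
The function $\varphi(t)=t/\max\{t,1-t\}$ is $4$-Lipschitz on $[0,1]$: its derivative is $(1-t)^{-2}\le4$ up to $t=1/2$, and it is constant afterwards. We have $f(z)=\varphi(\theta)$, and $G_j=\varphi(T/n)$ when $n\ge1$. So for $n\ge1$,
$$\mathbb E\bigl[(G_j-f(z))^2\mid n\bigr]\le\frac{16\,\theta(1-\theta)}{n}\le\frac{32f(z)}{n+1}.$$
The final bound also holds for $n=0$, when the squared error is $f(z)^2\le f(z)$.

It remains to average over $n$. Clearly $\mathbb E\frac1{n+1}\le1$. Also, since $\frac1{i+1}\binom ki=\frac1{k+1}\binom{k+1}{i+1}$,
$$\mathbb E\frac1{n+1}=\frac1{(k+1)s}\sum_{i=0}^k\binom{k+1}{i+1}s^{i+1}(1-s)^{k-i}\le\frac1{(k+1)s}=\frac1{2^js}.\qquad\blacksquare$$

**Lemma 3 (telescoping).** *Suppose that $\mathbb E\,(G_j-f(Z))^2\le C2^{-j}$ for $0\le j\le L$, where the expectation is over $Z\sim p$ and the tosses for $Z$. Then* Estimate$(L)$ *makes at most $2L^22^L$ queries, and*
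$$\mathbb E\,(\hat\omega-\omega)^2\le7C2^{-L}.$$

*Proof.* An experiment at level $j$ makes at most $1+2(2^j-1)<2^{j+1}$ queries. So each of the $L$ levels makes at most $2L2^L$ queries.

The means telescope, giving $\mathbb E\hat\omega=\mathbb EG_L$. By (1), the squared bias is
$$\bigl(\mathbb E[G_L-f(Z)]\bigr)^2\le\mathbb E\,(G_L-f(Z))^2\le C2^{-L}.$$
Within one experiment, $G_j$ and $G_{j-1}$ use the same $Z$. Hence
$$\mathbb E\,(G_j-G_{j-1})^2\le2\,\mathbb E\,(G_j-f(Z))^2+2\,\mathbb E\,(G_{j-1}-f(Z))^2\le6C2^{-j}.$$
The experiments are independent, so
$$\operatorname{Var}\hat\omega\le\sum_{j=1}^L\frac{6C2^{-j}}{L2^{L-j}}=6C2^{-L}.$$
Adding the squared bias and the variance proves the lemma. $\blacksquare$

**Proof of Theorem 1.** By Lemmas 1 and 2 and equation (1),
$$\mathbb E\,(G_j-f(Z))^2\le\frac{64\,\mathbb Ef(Z)}{2^j\,\omega}=\frac{64}{2^j}.$$
The unknown $\omega$ has cancelled. Apply Lemma 3 with $C=64$ and $L=\lceil\log_2(1344/\varepsilon^2)\rceil$. The mean squared error is at most $448\cdot2^{-L}\le\varepsilon^2/3$. By Markov's inequality, the output is within $\varepsilon$ of $1-\omega=d_{\rm TV}(p,q)$ with probability at least $2/3$. The number of queries is at most $2L^22^L=O(\varepsilon^{-2}\log^2(1/\varepsilon))$. $\blacksquare$

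## 4. Proof of Theorem 2

Only Toss changes. The opponents of $z$ are now blocks of elements whose $q$-mass is comparable to $q(z)$. This grouping device comes from [CRS, FJOPS] and is also used in [Nar].

Relabel the domain so that $q(1)\le\dots\le q(N)$, and let $W_z=w(1)+\dots+w(z)$, with $W_0=0$. Fix $z$ with $p(z)>0$. If $q(z)=0$, declare every toss blank. Then $G_j=0=f(z)$, so such elements contribute no error.

If $q(z)>0$, scan $1,\dots,z$ in order. Add each element to the current block, and close the block as soon as its $q$-mass is at least $q(z)$. The last element, $z$, always closes a block, so the blocks partition $[z]$. Every scanned element has $q$-mass at most $q(z)$, so every block $B$ satisfies
$$q(z)\le q(B)\le2q(z).$$
In particular, there are at most $1/q(z)$ blocks, so step (b) below is well defined.

> **Toss$(z)$.** Do one of the following, each with probability $1/2$.
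>
> (a) Draw $y\sim p$. If $y$ lies in a block $B$, query $\mathrm{Cond}(B\cup\{z\})$ and report *heads* if it returns $z$.
>
> (b) Choose at most one block, each block having probability $q(z)$. If $B$ is chosen, query $\mathrm{Cond}(B\cup\{z\})$ and report *tails* if it returns an element of $B$.
>
> If nothing was reported, the toss is *blank*.

Let $h=\sum_Bp(B)/p(B\cup\{z\})$. Summing over the blocks, including the one that contains $z$, gives
$$\Pr[\text{heads}]=\frac{p(z)h}2,\qquad\Pr[\text{tails}]=\frac{q(z)h}2.$$
We use $p(B\cup\{z\})\le p(B)+p(z)$, then (2) with $(a,b,c)=(p(B),q(z),p(z))$, and then $q(z)\ge q(B)/2$. The sum of the two probabilities satisfies
$$s(z)\ge\frac12\sum_B\min\{p(B),q(z)\}\ge\frac14\sum_B\min\{p(B),q(B)\}\ge\frac14\sum_B\sum_{y\in B}w(y)=\frac{W_z}4>0.$$

Now apply Lemma 2 and average over $Z\sim p$, recalling that $p(z)f(z)=w(z)$:
$$
\begin{aligned}
\mathbb E\,(G_j-f(Z))^2
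&\le128\sum_{z:\,w(z)>0}w(z)\min\Bigl\{1,\frac1{2^jW_z}\Bigr\}\\
&\le128\int_0^1\min\Bigl\{1,\frac1{2^jt}\Bigr\}\,dt
=\frac{128\,(1+j\ln2)}{2^j}.
\end{aligned}
$$
The second inequality holds because the integrand is non-increasing, and the intervals $(W_{z-1},W_z]$ are disjoint subintervals of $[0,1]$ of length $w(z)$. (A similar logarithmic sum appears in [Kam].)

Thus Lemma 3 applies with $C=128(L+1)$. Let $L$ be the least positive integer with $2^L\ge2688(L+1)/\varepsilon^2$. The mean squared error is then at most $896(L+1)2^{-L}\le\varepsilon^2/3$, and Markov's inequality gives success probability at least $2/3$.

By minimality, $2^{L-1}<2688L/\varepsilon^2$. Hence $L=O(\log(1/\varepsilon))$, and the number of queries is at most
$$2L^22^L=O(L^3/\varepsilon^2)=O(\varepsilon^{-2}\log^3(1/\varepsilon)).\qquad\blacksquare$$

By the $\Omega(\varepsilon^{-2})$ lower bound of [CRS], both theorems are optimal up to logarithmic factors.
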